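\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf The Vacuum Energy and Sound Speed Allowed by Quantum
Cosmology and Inflation with Born-Infeld Scalar Field}
\vskip 0.4 in
\centerline{\bf Abstract} \vskip 0.2 in
\begin{minipage}{5.5in}{\hspace*{15pt}\small
We construct the complex Hartle-Hawking (H-H) saddle point for $N\gg1$
e-folds of slow-roll inflation with a Born-Infeld (B-I) type scalar field,
without expanding in the B-I parameter $\eta$. Its weight is
$\exp(3/8G^2V_*)$, where $V_*$ is the vacuum energy at nucleation, so the
previously proposed peak at $V_*=1/\eta$ is absent. A different relation
between $V_*$ and $\eta$ follows from the Kontsevich-Segal-Witten criterion for
complex metrics. For the space-time metric we prove a condition which is
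necessary and sufficient as $N\to\infty$, at any sound speed. If the acoustic
metric of the B-I field is also allowable, the sound speed at nucleation obeys
$c_*^2\geq1/3$. If the field is the position of a brane whose induced metric is
allowable, then $1-c_*^2\leq1/(3N)$ and $r_*N(1+\eta V_*)\leq8$, where $r_*$ is
the tensor-to-scalar ratio. The last two bounds are sharp. Allowability can also
make the most probable cosmological constant positive, for a given final size
and field value.

\medskip\noindent
{\bf Keywords:} Cosmological Constant; No-Boundary Wave Function; Complex
Metrics; Born-Infeld Inflation\\
{\bf PACS:} 98.80.Qc, 98.80.Cq, 04.60.Gw}
\end{minipage}
\end{center}

\section{Introduction}
\hspace{15pt}The vacuum energy observed today is small and positive, while
inflation requires a very large one in the past. Quantum cosmology is one of the
frameworks in which these values might be predicted [1]. The H-H wave function
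gives a universe of vacuum energy $V$ the weight $\exp(3/8G^2V)$ [2]. This
favours $V\to0_+$ and hence very little inflation.

When a scalar field rolls, the H-H saddle points are complex [3]. Kontsevich,
Segal and Witten (KSW) proposed a criterion for a complex metric to be allowable
[4]. Hertog, Janssen and Karlsson found numerically that it excludes many
inflationary potentials and favours concave ones [5]. Maldacena traced this to
the bound $rN<8$ on the tensor-to-scalar ratio $r$, at first order in slow roll
[6]. Janssen extended the calculation to large fields and obtained
\begin{equation}\label{janssen}
\frac{V_\varphi(\varphi_*)^2}{V(\varphi_*)}
\int_\chi^{\varphi_*}\frac{d\varphi}{V_\varphi}<1
\end{equation}
for inflation from $\varphi_*$ to $\chi$ [7]. Wang has recently treated a massive
spectator field [8]. These works concern a canonical scalar. Their analytic
bounds rest on formal expansions and on positivity of the real part of the
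four-volume, which in general is only a necessary condition [9].

The B-I lagrangian goes back to nonlinear electrodynamics and to Heisenberg's
meson theory [10]. It also describes a moving brane, and it is the standard
example of inflation with a small sound speed [11]. Its Wheeler-DeWitt equation
was studied in [12]. Damping of its short-wavelength modes along a complex
contour was examined in [13], for bra-ket wormholes with constant potential. Lu,
Fang, Huang and Ji [14] argued that the B-I term moves the peak of the H-H weight
to $V=1/\eta$. They also related $\eta$ to the tensor amplitude of the quadratic
model, which becomes arbitrarily small as $\eta$ grows.

In this paper we determine which values of $\eta$ and of the vacuum energy are
consistent with an allowable H-H origin of inflation. The new point is that a
B-I field defines two metrics besides that of space-time. Their complex phases
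decay like the inverse three-volume, exactly as the margin in the KSW inequality
does, and they are not suppressed by slow roll.

In section 2 we give the equations and our hypotheses. In section 3 we construct
the saddle point, with error bounds on its exponentially small imaginary parts,
and find its weight. In section 4 we derive an allowability condition for each of
the three metrics and construct allowable contours. The results are collected in
a theorem at the end of that section; the case $\eta=0$ proves that
Eq.~(\ref{janssen}) is asymptotically necessary and sufficient. In section 5 we
obtain the bounds $c_*^2\geq1/3$ and $r_*N(1+\eta V_*)\leq8$, and the most
probable cosmological constant. Section 6 lists what remains open.

\section{Saddle Point Equations with B-I type Scalar Field}
\hspace{15pt}We set $8\pi G=1$ and couple Einstein gravity to
\begin{equation}
L_s=\frac1\eta\Big(1-\sqrt{1+\eta g^{\mu\nu}\varphi_{,\mu}\varphi_{,\nu}}\Big)
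-V(\varphi)
\end{equation}
in signature $(-+++)$. Here $\eta\geq0$, and $\eta=0$ is the canonical field. Let
$ds_3^2$ be the unit three-sphere. For the metric $g=d\tau^2+a(\tau)^2ds_3^2$ the
Euclidean action is
\begin{equation}\label{action}
I=2\pi^2\!\int\!\Big[-3a(1+a'^2)+a^3\Big(\frac{W-1}{\eta}+V\Big)\Big]d\tau,
\qquad W=\sqrt{1+\eta\varphi'^2}.
\end{equation}
Put $\Pi=-i\varphi'/W$. Then $W=(1+\eta\Pi^2)^{-1/2}$, and the field equations are
\begin{equation}\label{eom}
\varphi'=i\Pi W,\qquad (a^3\Pi)'=-ia^3V_\varphi,\qquad
a''=-a\Big(\frac\rho3-\frac{\Pi^2W}{2}\Big),
\end{equation}
\begin{equation}\label{constraint}
a'^2=1-\frac{a^2\rho}{3},\qquad
\rho=V-\frac1\eta+\frac1\eta\sqrt{1+\eta\Pi^2}.
\end{equation}
A saddle point is a solution along a $C^1$ contour in the complex $\tau$ plane.
It starts at the pole $\tau=0$ with $a=\Pi=0$, $a'=W=1$, and ends at real values
$a=b>0$, $\varphi=\chi$. Eq.~(\ref{eom}) conserves $a'^2+a^2\rho/3$, so
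Eq.~(\ref{constraint}) then holds automatically. Two contours represent the same
saddle point if one can be deformed into the other, with fixed ends, by analytic
continuation of the solution.

For constant $V$, regularity at the pole forces $\Pi=0$, so $\rho=V$ for every
$\eta$. The combination $V-1/\eta$ in Eq.~(10) of [14] results from dropping the
square root in $\rho$ at small $a$. This is not permitted, since for
$\Pi\propto a^{-3}$ that term is the largest one. An effect of $\eta$ must
therefore come from the slope of the potential.

Besides $g$ we consider the metrics
\begin{equation}
\tilde g=d\tau^2+(a/W)^2ds_3^2,\qquad
h=g+\eta\,d\varphi^2=W^2d\tau^2+a^2ds_3^2 .
\end{equation}
The first is the acoustic metric [15]. The two-derivative part of the action of a
fluctuation $\delta\varphi$ has the density
$\frac12[(a/W)^3\delta\varphi'^2+(a/W)(\nabla\delta\varphi)^2]$, which is that of
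a free field on $\tilde g$. The second is the induced metric when
$\sqrt\eta\,\varphi$ is the position of a brane of tension $1/\eta$. Fields
confined to the brane propagate on $h$.

A diagonal metric with entries $\lambda_\mu$ is allowable if
$\sum|\arg\lambda_\mu|<\pi$. This is the condition that the action of every real
free $p$-form field has positive real part [4]. We can fix all branches by
continuity, since $a=b$ at the end of the contour and $a/\tau\to1$, $W\to1$ at
the pole. The conditions for $\tau\neq0$ become
\begin{align}
g:&\quad |\arg d\tau|+3|\arg a|<\pi/2,\label{k1}\\
\tilde g:&\quad |\arg d\tau|+3|\arg(a/W)|<\pi/2,\label{k2}\\
h:&\quad |\arg(Wd\tau)|+3|\arg a|<\pi/2.\label{k3}
\end{align}

We label the boundary data by a real slow-roll history from $\varphi_*$ down to
$\chi<\varphi_*$. Its sound speed $c$, slow-roll parameter $\epsilon$ and e-fold
number $u\in[0,N]$ are defined by
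\begin{equation}\label{sr}
c=\Big(1+\frac{\eta V_\varphi^2}{3V}\Big)^{-1/2},\qquad
\epsilon=\frac{cV_\varphi^2}{2V^2},\qquad
du=-\frac{V\,d\varphi}{cV_\varphi}.
\end{equation}
The subscripts $*$ and $\chi$ denote values at $u=0$ and $u=N$. We take
$b=e^N/H_*$ with $H_*^2=V_*/3$, and define
\begin{equation}
A(u)=\epsilon_*\int_0^u(1+c^2)\frac{V_*}{V}\,du',\qquad
\beta=\frac{1-c_*^2}{c_*}.
\end{equation}
Allowability will be decided by the three numbers
\begin{equation}\label{Q}
Q_1=A(N),\quad
Q_2=\max_{0\leq u\leq N}\Big[A(u)+\frac32\beta c(u)\Big],\quad
Q_3=A(N)+3N(1-c_*^2).
\end{equation}

To control the errors, write
\begin{equation}
x=\frac{\varphi-\chi}{\Delta},\quad \Delta=\varphi_*-\chi,\quad
\sigma=1-\frac{V_\chi}{V_*},\quad \frac{V}{V_*}=v(x)=1+\sigma U(x).
\end{equation}
We assume the following for some fixed $K\geq1$.

\medskip\noindent{\bf Hypothesis.} {\it $U$ is real on $[0,1]$, and holomorphic
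with $|U|\leq K$ within distance $1/K$ of $[0,1]$. Moreover $U_x\geq1/K$ on
$[0,1]$, $V_\chi\geq V_*/K$ and $c_*\geq1/K$.}\medskip

\noindent All $O(\cdot)$ terms below are uniform over such histories as
$N\to\infty$. Since $\sigma$ may be arbitrarily small, both small-field and
large-field inflation are included.

We rescale lengths so that $H_*=1$, which changes no phase, and set
\begin{equation}
\nu=\frac{\sigma}{\Delta^2},\quad \kappa=\eta\sigma\nu,\quad
\Pi=\frac{\sigma p}{\Delta},\quad
k(p)=\frac{\sqrt{1+\kappa p^2}-1}{\kappa},\quad P(x)=\frac{U_x}{\sqrt v}.
\end{equation}
Then $W=(1+\kappa p^2)^{-1/2}$, $c=(1+\kappa P^2)^{-1/2}$,
$\epsilon=\sigma\nu P^2c/(2v)$ and $\beta=\kappa P_*^2c_*$. The slow-roll history
solves $dx/du=-\nu F(x)$ with $F=Pc/\sqrt v$. By the hypothesis $\kappa$ is
bounded, while $P$, $c$, $v$ and $\nu N$ are bounded above and away from zero.
Thus $O(\nu)$ means $O(1/N)$. Eq.~(\ref{eom}) reads
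\begin{equation}\label{tau}
x'=i\nu pW,\quad (a^3p)'=-3ia^3U_x,\quad
a''=-a\Big[v+\sigma\nu\Big(\frac k3-\frac{p^2W}{2}\Big)\Big].
\end{equation}

\section{The Hartle-Hawking Wave Function}
\hspace{15pt}We first solve Eq.~(\ref{tau}) near the pole, with $x(0)=x_0$. After
integration from $\tau=0$ the equations define a contraction for the holomorphic
functions $(x,p,a/\tau)$ on a small disc. The solution therefore exists there and
depends holomorphically on $(x_0,\nu)$. For $(x_0,\nu)=(1,0)$ it is
\begin{equation}\label{ds}
a=\sin\tau,\quad
\Omega\equiv\int_0^\tau a^3d\tau=\frac23-\cos\tau+\frac13\cos^3\tau,\quad
p=-\frac{3iP_*\Omega}{a^3}.
\end{equation}
With $w=\tan(\tau/2)$ we have $p=-iP_*(3w+w^3)/2$. In the half-strip
$0<\re\tau\leq\pi/2$, $\im\tau>0$ one has $|w|\leq1$ and $\im w>0$, hence
$\re p>0$. So $W$ has no branch point in the half-strip, whatever $\kappa$ is. On
any fixed compact part of it, the solution differs from Eq.~(\ref{ds}) by
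$O(|x_0-1|+\nu)$. On the line $\re\tau=\pi/2$, where $a$ is real, Eq.~(\ref{ds})
gives
\begin{equation}\label{init}
\re\Omega=\frac23,\qquad \im p=-\frac{2P_*}{a^3},\qquad \re p=P_*+O(a^{-2}).
\end{equation}

For large $a$ we use $z=\ln a=u+iy$ as the time. With $H=ia'/a$ we have
$d\tau=i\,dz/H$ and
\begin{equation}\label{z}
\frac{dx}{dz}=-\frac{\nu pW}{H},\qquad
\frac{dp}{dz}=-3p+\frac{3U_x}{H},\qquad
H^2=v+\frac{\sigma\nu k}{3}-e^{-2z}.
\end{equation}
Our reference contour $\gamma_0$ runs straight from the pole to the point near
$\re\tau=\pi/2$, $\im\tau>0$ at which $z=u_0$. It then follows the real $z$ axis
to $z=N$. We fix $u_0$ large, then restrict $x_0$ to a small fixed disc
$|x_0-1|\leq r_0$, and finally take $\nu$ small. Define
\begin{equation}
E=\nu+e^{-2u},\qquad \tilde E=E+e^{-3(N-u)},\qquad
\int_{u_0}^N\tilde E\,du=O(1).
\end{equation}

The right sides of Eq.~(\ref{z}) are holomorphic, with bounded derivatives, in a
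fixed complex neighbourhood of the curve $p=P(x)$, $0\leq x\leq1$. While the
solution stays there, $q=p-P(x)$ obeys $dq/dz=-3q+O(E)$. By Eq.~(\ref{init}),
$q=O(E+r_0e^{-3(u-u_0)})$. Also $dx/du=-\nu F(x)+O(\nu|q|+\nu E)$, and Gronwall's
inequality gives
\begin{equation}
x(u)=X(\nu u;x_0)+O(\nu),\qquad \partial_sX(s;x_0)=-F(X),\quad X(0;x_0)=x_0 .
\end{equation}
These bounds keep the solution inside the neighbourhood, so they hold up to $u=N$.

The function $X(\nu N;x_0)$ vanishes at $x_0=1$, where its derivative $F(0)/F(1)$
is bounded away from zero. By Rouch\'e's theorem exactly one $x_0$ in the disc
gives $x(N)=0$, and $x_0=1+O(\nu)$. This is the saddle point studied in the rest
of the paper. Integrating also in $y$, we find
\begin{equation}\label{bg}
(x,p,H,W)=(X,P,\sqrt v,c)+O(E),\qquad dp/dz=O(E)
\end{equation}
on the rectangle $D=\{u_0\leq u\leq N,\ |y|\leq\pi/6\}$. From now on
$X,P,v,c,\epsilon$ are evaluated on the real slow-roll history at time $u$.

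Next we need the imaginary parts $\xi=\im x$ and $\zeta=\im p$ on the real $z$
axis. If $J(x,p)$ is holomorphic and real for real arguments, then exactly
\begin{equation}\label{mean}
\im J=\langle J_x\rangle\,\xi+\langle J_p\rangle\,\zeta ,
\end{equation}
where the brackets are averages over the segment from $(\bar x,\bar p)$ to
$(x,p)$. The averages are real and can be evaluated with Eq.~(\ref{bg}). Using
$(pW)_p=W^3$, $H_x=\sigma U_x/(2H)$ and $H_p=\sigma\nu pW/(6H)$, we obtain
\begin{align}
\frac{d\xi}{du}&=O(\nu)\,\xi-\nu\Big[\frac{c^3}{\sqrt v}+O(E)\Big]\zeta,\\
\frac{d\zeta}{du}&=[3P_x+O(E)]\,\xi-[3+\epsilon+O(\nu E)]\,\zeta .
\end{align}
Let $R$ solve the associated Riccati equation
\begin{equation}
\frac{dR}{du}=3R-\frac{\nu c^3}{\sqrt v}+O(\nu E+\nu|R|+R^2),\qquad R(N)=0 .
\end{equation}
This equation is stable towards decreasing $u$. Integration with the kernel
$e^{-3(u'-u)}$ gives first $R=O(\nu)$ and then
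$R=\nu c^3/(3\sqrt v)+O(\nu\tilde E)$. The function $\xi-R\zeta$ satisfies a
homogeneous linear equation and vanishes at $N$. Hence $\xi=R\zeta$ and
\begin{equation}
\frac{d\ln|\zeta|}{du}=-3-\epsilon+\frac{\nu P_xc^3}{\sqrt v}+O(\nu\tilde E)
=-3+\frac{d}{du}\ln\frac{\sqrt v}{Pc}+O(\nu\tilde E).
\end{equation}
The initial value is given by Eq.~(\ref{init}), so
\begin{equation}\label{zeta}
\zeta=-2P_*^2c_*\frac{\sqrt v}{Pc}\,e^{-3u}\,[1+O(\nu)].
\end{equation}
The error here is relative, although $\zeta$ is exponentially small. With
$W_p=-\kappa pW^3$, Eq.~(\ref{mean}) now gives
\begin{align}
\im H&=\sigma\nu\zeta\Big[\frac{Pc(1+c^2)}{6\sqrt v}+O(\tilde E)\Big]
=-\Big[\frac23\epsilon_*(1+c^2)+O(\nu\tilde E)\Big]e^{-3u},\label{imH}\\
\im W&=2\beta c^2\sqrt v\,e^{-3u}\,[1+O(E)].\label{imW}
\end{align}

We can now evaluate the action. On shell, Eq.~(\ref{action}) becomes
\begin{equation}
dI=2\pi^2a^3(6H^2-\Pi^2W)\,d\tau
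=2\pi^2ie^{3z}\Big(6H-\frac{\sigma\nu p^2W}{H}\Big)dz .
\end{equation}
The part of $\gamma_0$ up to $u_0$ gives $-4\pi^2(1-\cos^3\tau)+O(\nu)$, whose
real part is $-4\pi^2+O(\nu)$. On the real $z$ axis the imaginary parts of the two
terms in the last bracket cancel up to $O(\nu\tilde Ee^{-3u})$, by Eq.~(\ref{imH})
and $(p^2W)_p=pW(1+W^2)$. That part therefore adds $O(\nu)$ to $\re I$. Restoring
$H_*$, the semiclassical weight is
\begin{equation}\label{weight}
P_{HH}\propto e^{-2\re I}=\exp\Big\{\frac{24\pi^2}{V_*}\,[1+O(1/N)]\Big\}.
\end{equation}
Nothing singular happens at $V_*=1/\eta$.

\section{The Kontsevich-Segal-Witten Criterion}
\hspace{15pt}We begin with the necessary conditions. For $g$ we use the real part
of the volume, as in [6,7]. Eq.~(\ref{k1}) implies $\re d\Omega>0$, and the final
value of $\Omega$ does not depend on the contour. On the real $z$ axis
$d\re\Omega/du=e^{3u}\im H/|H|^2$, so Eqs.~(\ref{init}) and (\ref{imH}) give
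\begin{equation}\label{vol}
\re\Omega(u)=\frac23[1-A(u)]+O(\nu).
\end{equation}
Thus $g$ can be allowable only if $Q_1\leq1+O(\nu)$.

For $h$, Eq.~(\ref{k3}) implies that $\Omega_h=\int Wd\Omega$ has positive real
part. At $u_0$ we have $\re\Omega_h=2/3+O(\nu+\kappa)$. Beyond $u_0$ the
derivative of $\re\Omega_h$ is $-e^{3u}\im(W/H)$. Eqs.~(\ref{imH}), (\ref{imW})
and $c=1+O(\kappa)$ give
\begin{equation}\label{volh}
\re\Omega_h(u)=\frac23\Big[1-A(u)-3\beta\int_0^uc^2du'\Big]+O(\nu+\kappa).
\end{equation}
Since $\beta$ is comparable to $\kappa$, positivity at $u=N$ forces
$\kappa=O(\nu)$. The bracket at $u=N$ then equals $1-Q_3+O(\nu)$. Thus $h$ can be
allowable only if $Q_3\leq1+O(\nu)$.

Now let $g$ and $\tilde g$ both be allowable on a contour $\gamma$.
Eq.~(\ref{k2}) implies $\re(W^3d\tau/a^3)>0$. At every point $z$ of $\gamma$
other than its ends we therefore have
\begin{equation}\label{two}
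\re\Omega(z)>0,\qquad \re\int_z^{\rm end}\frac{W^3d\tau}{a^3}>0 .
\end{equation}
We shall apply this on the segment $S_u=\{u+iy:|y|\leq\pi/6\}$ of $D$, for
$\ln N\leq u\leq N-\ln N$. In this range $\tilde E=O(\nu)$. Put
$Y=e^{3u}\sin(3y)/(3\sqrt v)$. Integration along $S_u$ with Eq.~(\ref{bg}) gives
\begin{equation}\label{first}
\re\Omega(u+iy)=\frac23[1-A(u)]-Y[1+O(E)]+O(\nu),
\end{equation}
a formula which holds on all of $D$.

The contour $\gamma$ need not stay in $D$, so we must show that it meets $S_u$.
Let $\Sigma$ be the universal cover of the Riemann surface on which
$a,\varphi,\Pi,W$ are holomorphic. It is a topological plane containing $D$.
Suppose that a harmonic function on $\Sigma$ is at least $C$ on a loop. By the
minimum principle, the loop does not wind around any point where the function is
less than $C$. On the loop $\gamma-\gamma_0$ we have $\re\Omega=O(1)$, because
$\re\Omega$ is monotonic on $\gamma$. At the ends of $S_u$, Eq.~(\ref{first})
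shows that $|\re\Omega|$ is of order $e^{3u}$. So the loop winds around neither
end, and its intersection number with $S_u$ is zero. Since $\gamma_0$ crosses
$S_u$ once, $\gamma$ meets $S_u$ at some point $z=u+iy$.

Consider next the loop which follows $\gamma$ from $z$ to the end, and returns
along the real axis and $S_u$. On it $\re a>0$, so it winds around no zero of $a$.
The integral in Eq.~(\ref{two}) may therefore be taken from $u+iy$ to $u$ and then
from $u$ to $N$. The first part has real part $c^3e^{-6u}Y[1+O(\nu)]$. On the
second part $\im(W^3/H)=[6\beta c^4+O(\nu)]e^{-3u'}$, so its real part is
$-[\beta c^4+O(\nu)]e^{-6u}$. The two inequalities (\ref{two}) become
\begin{equation}\label{squeeze}
\beta c(u)-O(\nu)<Y<\frac23[1-A(u)]+O(\nu).
\end{equation}
The derivatives of $A$ and $c$ are $O(\nu)$, so the excluded values of $u$ cost an
error $O(\nu\ln N)$. We obtain $Q_2\leq1+O(\ln N/N)$.

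We turn to the converse statements. Fix $\delta>0$ and consider three cases:
\begin{equation}
(1)\ Q_1\leq1-\delta;\qquad (2)\ Q_2\leq1-\delta,\ c_*^2\geq\tfrac12;\qquad
(3)\ Q_3\leq1-\delta .
\end{equation}
In case (3), $\kappa=O(\nu)$. Write $y=\arg a$, $\alpha=\arg d\tau$ and
$\omega=\arg W$. Wherever these three angles are non-negative, Eq.~(\ref{k1}) says
$\alpha+3y<\pi/2$, and Eq.~(\ref{k3}) says $\alpha+3y+\omega<\pi/2$. Furthermore
Eq.~(\ref{k1}) implies Eq.~(\ref{k2}) if $0\leq\omega\leq2y$. We build the contour
from three pieces.

{\it The first piece.} Consider the solution (\ref{ds}) and its extremal curve
$\re\Omega=0$, which was used in [5,6]. The curve lies in the half-strip and is
given by
\begin{equation}
\cos\tau=s-it,\qquad t=(1-s)\sqrt{\frac{2+s}{3s}},\qquad 0<s\leq1,
\end{equation}
with the pole at $s=1$. Along it $\im\Omega$ grows from $0$ to $\infty$, and
$a^2=2(1-s^3)/(3s)+2ist$. Hence
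\begin{equation}
0<\tan2y=\frac{s\sqrt{3s(2+s)}}{1+s+s^2}\leq1,
\end{equation}
so $0<y\leq\pi/8$ and $\alpha=\pi/2-3y>0$. Put $f=3|\Omega/a^3|$. Then
\begin{equation}
W^{-2}=1+(c_*^{-2}-1)f^2e^{-6iy},
\end{equation}
and so $0\leq\omega<3y$. The inequality $\omega<2y$ is equivalent to
$\im(e^{4iy}W^{-2})>0$, that is, to $(c_*^{-2}-1)f^2<2\cos2y$. Now
$f^2=|1-\cos\tau|\,|2+\cos\tau|^2/|1+\cos\tau|^3$, and on the curve
\begin{gather*}
3s|1-\cos\tau|^2=2(1-s)^2(1+2s),\qquad 3s|1+\cos\tau|^2=2(1+3s^2+2s^3),\\
3s|2+\cos\tau|^2=(2+s)(1+2s)^2 .
\end{gather*}
With $\cos2y=\re(a^2)/|a|^2$ this gives
\begin{equation}
\frac{2\cos2y}{f^2}=\frac{4(1+s+s^2)(1+3s^2+2s^3)}{(1-s)(2+s)(1+2s)^3}.
\end{equation}
The numerator minus the denominator is
\begin{equation}
2-7s-s^2+22s^3+40s^4+16s^5\geq2-8s+22s^3>0,
\end{equation}
because $1+1+22s^3\geq3\cdot22^{1/3}s>8s$. Therefore $\omega<2y$ on the whole
curve when $c_*^2\geq1/2$.

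Fix a large $u_1$, depending on $K$ and $\delta$. As the first piece we take the
nearby curve $\arg\Omega=\pi/2-\theta$ of the solution (\ref{ds}), up to
$|a|=e^{u_1}$. The angles extend continuously to the pole, where $(4\Omega)^{1/4}$
is a local coordinate. For small $\theta>0$, compactness thus gives $y>0$,
$\alpha>0$, $\re\Omega\leq\delta/6$, and also $\omega<2y$ if $c_*^2\geq1/2$. We
still have $\omega\geq0$, since $\arg p=-\theta-3y\in(-\pi/2,0)$. So
Eq.~(\ref{k1}) holds with margin $\theta$, and so does Eq.~(\ref{k2}) in cases (2)
and (3). On the same curve in the $\tau$ plane the angles of the true solution
differ by $O(\nu)$, and the inequalities persist. In case (3), $W=1+O(\nu)$, so
Eq.~(\ref{k3}) holds as well.

{\it The second piece.} Let $\Theta=\Omega$ in cases (1) and (2), and
$\Theta=\Omega_h$ in case (3). By Eqs.~(\ref{vol}) and (\ref{volh}),
$\re\Theta\geq2\delta/3-O(\nu)$ on the real $z$ axis. Let $\mu(u)$ increase
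linearly from the value of $\re\Theta$ at the end of the first piece to
$\mu(N)=\delta/3$. Define $y(u)$ by
\begin{equation}
\re\Theta(u+iy)=\mu(u).
\end{equation}
For small $y$, the derivative $-\partial_y\re\Theta$ is positive and comparable to
$e^{3u}$. So $y(u)$ exists, and $e^{3u}y$ lies between two positive constants. On
this curve $\partial_u\re\Theta=O(1)$, hence $dy/du=O(e^{-3u})$ and
$\alpha=\pi/2+O(e^{-3u})$. Eq.~(\ref{imW}) and $dW/dz=O(\kappa E)$ give
\begin{equation}
\omega=2\beta c\sqrt v\,e^{-3u}[1+O(E)]\geq0 .
\end{equation}
Since $\re d\Theta=d\mu>0$, Eq.~(\ref{k1}) holds in all cases and Eq.~(\ref{k3})
holds in case (3). In case (3) we have $\omega\leq2y$ because $\beta=O(\nu)$. In
case (2), Eq.~(\ref{first}) gives
\begin{equation}
\frac{2y-\omega}{2\sqrt v\,e^{-3u}}
=\frac23(1-A)-\beta c-\mu+O(E)\geq\frac\delta3-O(E)>0
\end{equation}
by the choice of $u_1$. Eq.~(\ref{k2}) follows in both cases.

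{\it The third piece.} We go from $z=N+iy(N)$ straight to $z=N$. Here
$d\tau=|dy|/H$, and all angles are $O(e^{-3N})$, so all three conditions hold.

The allowed directions at a point form an open convex cone, so the two corners can
be rounded. The contour can be deformed into $\gamma_0$ within the half-strip and
$D$. We have proved the following.

\medskip\noindent{\bf Theorem.} {\it Assume the hypothesis of section 2. For large
$N$ the saddle point of section 3 exists and has the weight (\ref{weight}). Let
$Q_1,Q_2,Q_3$ be given by Eq.~(\ref{Q}). For every $\delta>0$ and
$N\geq N_0(K,\delta)$:
\begin{enumerate}
\item If $g$ is allowable on some contour, then $Q_1\leq1+O(1/N)$. If
$Q_1\leq1-\delta$, such a contour exists.
\item If $g$ and $\tilde g$ are allowable on a common contour, then
$Q_2\leq1+O(\ln N/N)$. If $Q_2\leq1-\delta$ and $c_*^2\geq1/2$, such a contour
exists.
\item If $h$ is allowable on some contour, then $Q_3\leq1+O(1/N)$. If
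$Q_3\leq1-\delta$, then $g$, $\tilde g$ and $h$ are allowable on a common contour.
\end{enumerate}}

\section{Consequences for Inflation with B-I type Scalar Field}
\hspace{15pt}In this section we omit the errors of the theorem, which vanish as
$N\to\infty$. We use the standard slow-roll relations $r=16c\epsilon$ and
$V=\frac32\pi^2A_sr$, where $A_s$ is the scalar power [15]. With Eq.~(\ref{sr})
the first of them gives
\begin{equation}\label{cr}
1-c^2=\frac{r\eta V}{24}.
\end{equation}

The space-time metric alone does not bound $\eta$. Indeed Eq.~(\ref{sr}) implies
\[
\frac{d}{du}\frac{1}{\epsilon V}
=-(1+c^2)\Big(\frac1V-\frac{2V_{\varphi\varphi}}{V_\varphi^2}\Big),
\]
and so
\begin{equation}
1-Q_1=\epsilon_*V_*\Big[\frac{1}{\epsilon_\chi V_\chi}
-2\int_0^N(1+c^2)\frac{V_{\varphi\varphi}}{V_\varphi^2}\,du\Big].
\end{equation}
For $V_{\varphi\varphi}\leq0$ the right side is bounded below by a positive
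constant depending on $K$. Hence $g$ is allowable for every concave potential in
our class, at any sound speed. This accounts for the preference seen numerically
in [5]. At $\eta=0$ the condition $Q_1<1$ is Eq.~(\ref{janssen}).

The acoustic metric does bound $\eta$. Taking $u=0$ in $Q_2$, we find for every
potential
\begin{equation}\label{third}
c_*^2\geq\frac13,\qquad\mbox{that is,}\qquad \frac1\eta\geq\frac{r_*V_*}{16}.
\end{equation}
The value $c_*^2=1/2$ is allowed, for example by a linear potential with small
$\sigma$, for which $Q_2\simeq3/4$. The B-I contribution
$f_{NL}=-\frac{35}{108}(c^{-2}-1)$ to the bispectrum [11] therefore satisfies
$|f_{NL}|\leq35/54$ at nucleation. For comparison, the Planck limit for this
kinetic term on observed scales is $c\geq0.086$ [16], while Eq.~(\ref{third})
reads $c_*\geq0.577$.

This argument is not special to the B-I field. Let the kinetic energy $k(p)$ be
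any fixed even function, holomorphic near $0$ and for $\re p>0$, with
$k_p,k_{pp}>0$ on the positive axis. Then $k_p$ replaces $pW$ in section 3, and
damping of the $\delta\varphi'^2$ term gives Eq.~(\ref{two}) with $k_{pp}$ in
place of $W^3$. At $u=\ln N$ we still have $\zeta\simeq-2P_*e^{-3u}$, so
Eq.~(\ref{squeeze}) becomes $-P_*k_{ppp}/(3k_{pp})\leq2/3$. In terms of the
homogeneous lagrangian $L(\dot\varphi)$ the bound at nucleation is
$L'L'''\leq2L''^2$.

The induced metric gives a stronger bound. When $Q_3\leq1$ we have $c=1-O(1/N)$,
and so $A(N)\geq2\epsilon_*N=r_*N/8$. With Eq.~(\ref{cr}) we obtain
\begin{equation}\label{main}
1-c_*^2\leq\frac1{3N},\qquad r_*N(1+\eta V_*)\leq8 .
\end{equation}
Neither constant can be improved. For a linear potential $A(N)\to0$ as
$\sigma\to0$, and part 3 of the theorem then allows any value of $3N(1-c_*^2)$
below one. The second inequality reduces to that of [6] at $\eta=0$. It can be
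written as
\begin{equation}\label{eta}
\frac1\eta\geq\frac{3\pi^2}{2}\,\frac{A_s\,r_*^2N}{8-r_*N}.
\end{equation}
If the observed scales left the horizon near nucleation, a measurement of the
tensor amplitude thus bounds the brane tension from below, for any potential in
our class. Table 1 evaluates the bound.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$r_*$ & $0.03$ & $0.01$ & $0.003$ & $0.001$\\
\hline
largest $\eta V_*$ & $3.4$ & $12$ & $43$ & $132$\\
\hline
smallest $1/\eta$ & $2.7\times10^{-10}$ & $2.5\times10^{-11}$ &
$2.1\times10^{-12}$ & $2.3\times10^{-13}$\\
\hline
\end{tabular}

\smallskip
{\small Table 1: Eqs.~(\ref{main}) and (\ref{eta}) for $N=60$ and
$A_s=2.1\times10^{-9}$, with $8\pi G=1$.}
\end{center}

We now return to the model $V=\frac12m^2\varphi^2$ of [14]. Its sound speed
$c=(1+2\eta m^2/3)^{-1/2}$ is constant, $A(N)=\frac12(1+c^2)\ln(V_*/V_\chi)$, and
$3N(1-c^2)=c\eta(V_*-V_\chi)$. The three conditions $Q_j<1$ become
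\begin{equation}
\ln\frac{V_*}{V_\chi}<\frac{2}{1+c^2},\qquad
\ln\frac{V_*}{V_\chi}<\frac{3c^2-1}{1+c^2},\qquad
\ln\frac{V_*}{V_\chi}+\eta(V_*-V_\chi)<1 .
\end{equation}
By the first, no value of $\eta$ keeps the saddle point allowable once the vacuum
energy has fallen by a factor $e^2$. The second requires $1/\eta>m^2/3$. The ratio
of tensor to scalar amplitudes in [14] is proportional to $\sqrt c$, so it cannot
fall below $3^{-1/4}\simeq0.76$ times its canonical value. By the third, $1/\eta$
is an upper bound on the vacuum energy released during the history.

Finally we ask for the most probable cosmological constant. Add a constant
$\Lambda$ to $V$ and keep $(b,\chi)$ fixed. Since the action is stationary,
$\partial I/\partial\Lambda$ equals $2\pi^2$ times the final value of $\Omega$.
Eq.~(\ref{vol}) gives
\begin{equation}
\frac{\partial\ln P_{HH}}{\partial\Lambda}=-4\pi^2\re\Omega
=-\frac{24\pi^2}{V_*^2}\,[1-Q_1+O(1/N)].
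\end{equation}
The first equality is exact for the saddle point weight. So the weight decreases
with $\Lambda$ wherever $g$ is allowable, and it is largest at the lower edge of
an allowable interval.

This edge can be positive. Take $V=\Lambda+\frac12m^2\varphi^2$ with
$\Lambda\geq0$, and require all three metrics to be allowable. At leading order
$c=1$, and $N=\ln(bH_*)$ is independent of $\Lambda$ over any range in which $V_*$
changes by a bounded factor. With $\ell=\ln(\varphi_*/\chi)$ we have
\begin{equation}\label{Nl}
N=\frac{\Lambda\ell}{m^2}+\frac{\varphi_*^2-\chi^2}{4},\qquad
Q_3=\frac{m^2\varphi_*^2}{V_*}\,(\ell+\eta m^2N).
\end{equation}
Thus $Q_3<1$ means $\Lambda>m^2\varphi_*^2(\ell+\eta m^2N-\frac12)$. At fixed $N$
and $\chi$ the left side decreases with $\ell$ and the right side increases. If
$\ln(1+4N/\chi^2)+2\eta m^2N>1$, the inequality fails at $\Lambda=0$. The most
probable allowable value is then the unique positive solution of the first equation
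in (\ref{Nl}) together with
\begin{equation}
\Lambda=m^2\varphi_*^2\Big(\ell+\eta m^2N-\frac12\Big).
\end{equation}
It grows with $\eta$, unlike the value $1/\eta$ proposed in [14]. It is
conditional on $b$ and $\chi$, and so it refers to the inflationary epoch. It does
not explain the present vacuum energy.

\section{Conclusion}
\hspace{15pt}The B-I term does not shift the H-H weight. It links $\eta$ to the
vacuum energy through the allowability of the complex saddle point. For the
space-time metric and the induced metric we have found conditions which are
necessary and sufficient at large $N$. The latter gives $r_*N(1+\eta V_*)\leq8$.
Without any brane interpretation, the space-time and acoustic metrics together
require $c_*^2\geq1/3$.

For the acoustic metric we have proved sufficiency only when $c_*^2\geq1/2$. The
smallest allowed $c_*^2$ lies between $1/3$ and $1/2$, and we have not determined
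it. The theorem concerns the slow-roll saddle point, $O(4)$-symmetric contours and
a boundary inside the slow-roll regime. The constants in its error terms have not
been evaluated. The KSW criterion is itself a proposal. We have applied it with
real $\delta\varphi$, and taking a rescaled field to be real, as in [13], leads to
different conditions. Lastly, the starred quantities refer to nucleation. As
stressed in [7], a flatter stretch of potential before the observable e-folds
relaxes such bounds on observed scales. In the absence of such a stretch, a
detection of B-I non-Gaussianity with $|f_{NL}|\gg1$ would exclude an allowable
H-H origin of the kind studied here.

\bigskip
{\noindent\Large\bf References}\small
\begin{description}
\item{1.} S.~Weinberg, Rev.\ Mod.\ Phys.\ {\bf 61}, 1 (1989).
\item{2.} J.~B.~Hartle and S.~W.~Hawking, Phys.\ Rev.\ D {\bf 28}, 2960 (1983);\\
E.~Baum, Phys.\ Lett.\ B {\bf 133}, 185 (1983);\\
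S.~W.~Hawking, Phys.\ Lett.\ B {\bf 134}, 403 (1984).
\item{3.} J.~B.~Hartle, S.~W.~Hawking and T.~Hertog, Phys.\ Rev.\ D {\bf 77},
123537 (2008);\\
O.~Janssen, Class.\ Quant.\ Grav.\ {\bf 38}, 095003 (2021).
\item{4.} M.~Kontsevich and G.~Segal, Quart.\ J.\ Math.\ {\bf 72}, 673 (2021);\\
E.~Witten, arXiv:2111.06514.
\item{5.} T.~Hertog, O.~Janssen and J.~Karlsson, Phys.\ Rev.\ Lett.\ {\bf 131},
191501 (2023).
\item{6.} J.~Maldacena, arXiv:2403.10510, Appendix D.
\item{7.} O.~Janssen, Class.\ Quant.\ Grav.\ {\bf 41}, 227001 (2024).
\item{8.} D.-G.~Wang, arXiv:2612.02565.
\item{9.} J.~Cotler, P.~Dhivakar, W.~Harvey, V.~Ivo and K.~Jensen,
arXiv:2610.23743.
\item{10.} M.~Born and L.~Infeld, Proc.\ Roy.\ Soc.\ A {\bf 144}, 425 (1934);\\
W.~Heisenberg, Z.\ Phys.\ {\bf 133}, 79 (1952).
\item{11.} E.~Silverstein and D.~Tong, Phys.\ Rev.\ D {\bf 70}, 103505 (2004);\\
M.~Alishahiha, E.~Silverstein and D.~Tong, Phys.\ Rev.\ D {\bf 70}, 123505
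(2004);\\
X.~Chen, M.-x.~Huang, S.~Kachru and G.~Shiu, JCAP {\bf 0701}, 002 (2007).
\item{12.} A.~Kamenshchik, C.~Kiefer and N.~Kwidzinski, arXiv:1602.01319.
\item{13.} A.~Fumagalli, V.~Gorbenko, O.~Janssen and M.~Varrone,
arXiv:2612.36976.
\item{14.} H.~Q.~Lu, W.~Fang, Z.~G.~Huang and P.~Y.~Ji, arXiv:hep-th/0701135.
\item{15.} J.~Garriga and V.~F.~Mukhanov, Phys.\ Lett.\ B {\bf 458}, 219 (1999);\\
E.~Babichev, V.~Mukhanov and A.~Vikman, JHEP {\bf 0802}, 101 (2008).
\item{16.} Planck Collaboration, Astron.\ Astrophys.\ {\bf 641}, A9 (2020).
\end{description}
\end{document}
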